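\documentclass[10pt,a4paper]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\injrad}{\mathrm{injrad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\TT}{\mathfrak{T}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\dd}{\partial\partial}
\newcommand{\Tmax}{T_{\max}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\begin{document}

\title{Path integrals over hierarchical lattices and the Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53E20, 58J35, 81T17, 82B28}
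\keywords{path integral, nonlinear sigma model, renormalization, Ricci flow, heat kernel, Chernoff's theorem, diamond lattice}

\begin{abstract}
Let $M$ be a closed Riemannian manifold.
We study the finite dimensional path integral over maps from a two-dimensional hierarchical lattice into $M$.
In the limit of large branching number and weak coupling its effective action is half the squared distance of the Ricci flow of $M$, up to the first singular time.
This confirms Friedan's prediction on these lattices for every closed target.
The main step is a nonlinear Chernoff formula: the iterates of the map which sends a metric to the one induced by its normalized heat kernel embedding converge smoothly to the Ricci flow.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Quantum mechanics on a Riemannian manifold $(M,g)$ and the nonlinear sigma model of field theory both start from a formal integral
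\begin{equation}\label{eq:Formal}
\int \exp\left(-\frac{\beta}{2}\int_\Sigma |d\varphi|^2\right)\mathcal{D}\varphi
\end{equation}
over maps $\varphi:\Sigma\to M$.
Here $\beta>0$ is the inverse coupling constant.
There is no measure $\mathcal{D}\varphi$, so one replaces $\Sigma$ by a finite graph and asks what remains when the graph is refined.

If $\Sigma$ is an interval, the answer is known.
Andersson and Driver \cite{AD} and B\"ar and Pf\"affle \cite{BP} showed that integrals over geodesic polygons converge to the heat semigroup of $g$; sharper kernel estimates are in \cite{Lu}.
The discretization only produces a multiple of the scalar curvature, which can be removed by adjusting the measure at the vertices.

If $\Sigma$ is a surface, the metric itself is expected to change.
Polyakov \cite{Po} for spheres, and Friedan \cite{Fr} for general $M$, predicted that integrating out the short distance fluctuations replaces $g$ by the solution of the \emph{Ricci flow}
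\begin{equation}\label{eq:RF}
\frac{\partial g(t)}{\partial t}=-2\,\Ric(g(t)),\qquad g(0)=g .
\end{equation}
The time $t$ is proportional to the number of length scales removed, divided by $\beta$.
This has been made precise for formal power series in $1/\beta$, see \cite{Ng,GW,CDDR}.
For the integrals themselves one has to follow the model through an unbounded number of scales, and the obvious estimates lose derivatives of the metric at each of them.
Non-perturbative results exist for hierarchical models with a sphere as target \cite{GK,It}, where the metric has only one parameter.
We know of no such result for a general target.

In the present paper $M$ is an arbitrary closed manifold and $\Sigma$ is a diamond lattice.
These are the graphs on which the renormalization of Migdal and Kadanoff is exact \cite{Ka,BO}.
The lattice of level $n$ with branching number $b$ has $b^{2n}$ edges and two poles at distance $b^n$, so it is two-dimensional.
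Let $Z_n(x,y)$ be the integral (\ref{eq:Formal}) over the maps which send the poles to $x$ and $y$.
Theorem~\ref{thm:Lattice} says that, with explicit measures at the vertices,
\begin{equation}\label{eq:Intro}
-\frac1\beta\,\log\frac{Z_n(x,y)}{\sqrt{Z_n(x,x)\,Z_n(y,y)}}
\;\longrightarrow\;\frac12\,d_{g(t)}(x,y)^2 ,
\qquad\frac{n\,b}{12\,\beta}\longrightarrow t .
\end{equation}
First $b\to\infty$ with $\tau=b/(2\beta)$ fixed, then $\tau\to0$.
The time $t$ can be anything below the first singular time of (\ref{eq:RF}).
The order of the limits is a real restriction: we treat neither fixed $b$ nor the square lattice.

The first limit is a polygon approximation as in \cite{BP}.
It turns one renormalization step into the map
\[
\Phi_\tau(g)=2\tau\,\partial_x\partial_y\log k^g_\tau(x,y)\big|_{x=y},
\]
where $k^g_\tau$ is the heat kernel.
Up to a constant factor this is the metric induced by the spherical heat kernel embedding of B\'erard, Besson and Gallot \cite{BBG}, and $\Phi_\tau(g)=g-\frac\tau3\Ric+\OO(\tau^2)$.
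The second limit is Theorem~\ref{thm:Product}, a product formula for the Ricci flow,
\[
g(t)=\lim_{n\to\infty}\big(\Phi_{6t/n}\big)^n(g).
\]
A related map tangent to the Ricci flow was introduced in \cite{GM} and linked to the sigma model in \cite{Ca}.
Tangency alone says nothing about many iterations.
Convergent iterations of this kind are known for the mean curvature flow \cite{Ev} and, with Bergman kernels, for the K\"ahler--Ricci flow \cite{Be}.
There the unknown is a scalar function and a comparison principle is available.
To our knowledge the product formula above is new.

Our proof finds a maximum principle for the curvature tensor.
Up to quadratic terms,
\[
\Rm(\Phi_\tau(g))\approx\int_0^1 e^{-r(1-r)\tau\,\nabla^*\nabla}\,\Rm(g)\,dr ,
\]
and the operator on the right is a contraction in the supremum norm by the Hess--Schrader--Uhlenbrock estimate.
(It is the basic form factor of the covariant perturbation theory in \cite{BV}.)
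The quadratic terms lose derivatives, but the Gauss equation for the heat kernel embedding shows that each step also gains one.
Together these facts give discrete versions of Hamilton's curvature estimates \cite{Ha}.

As in \cite{BP}, the Laplace operator $\Delta=\nabla^*\nabla$ is nonnegative and $k_\tau$ is the kernel of $e^{-\tau\Delta}$.

\section{The heat kernel metric}

This section fixes notation and recalls known facts.
All manifolds are connected and $m$-dimensional, and $\|\cdot\|$ is the supremum norm.
We regard $\Rm$ as a covariant $4$-tensor and put
\[
K_j(g):=\|\nabla^j\Rm(g)\|.
\]
A family of metrics on a closed manifold is \emph{bounded} if it is uniformly positive and bounded in every $C^l$-norm.

Let $(M,g)$ be closed.
For all $l$ and all large $N$ one has, in $C^l(M\times M)$,
\begin{equation}\label{eq:Asymp}
k_\tau=\chi\cdot(4\pi\tau)^{-m/2}e^{-d^2/4\tau}\sum_{i=0}^N\tau^ia_i+\OO(\tau^{N-m/2-l/2}),
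\end{equation}
see \cite[Thm.~2.30]{BGV}.
Here $\chi$ is a cut-off function equal to $1$ near the diagonal, the $a_i$ are smooth, and $a_0(x,\exp_x\xi)=1+\frac1{12}\Ric(\xi,\xi)+\OO(|\xi|^3)$.
The construction is uniform on bounded families.
By \cite{LY}, for $0<\theta<1$ and $\tau\le1$,
\begin{equation}\label{eq:LiYau}
C^{-1}\tau^{-m/2}e^{-d^2/((4-\theta)\tau)}\le k_\tau\le C\,\tau^{-m/2}e^{-d^2/((4+\theta)\tau)},
\end{equation}
where $C$ depends only on $m$, $\theta$ and bounds for $K_0$ and $1/\injrad$.

For tensor fields $T$ and $0<r\le1$ we have
\begin{equation}\label{eq:HSU}
\|e^{-r\Delta}T\|\le\|T\|,\qquad \|\nabla e^{-r\Delta}T\|\le Cr^{-1/2}\|T\| .
\end{equation}
The first inequality follows from the Hess--Schrader--Uhlenbrock estimate \cite{HSU}, \cite[Sec.~7]{BP}.
In the second one we assume that $K_0$ and $K_1$ are small; it follows from the maximum principle for $|T_r|^2+r|\nabla T_r|^2$, where $T_r=e^{-r\Delta}T$.
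Landau's inequality along geodesics gives
\begin{equation}\label{eq:Interpol}
\|\nabla^jT\|\le C\,\|T\|^{1-j/l}\,\|\nabla^lT\|^{j/l},\qquad 0\le j\le l .
\end{equation}

For a smooth symmetric function $A$ on $M\times M$ let $\dd A$ be the symmetric $2$-tensor $\partial_x\partial_yA(x,y)|_{x=y}$.
It does not change if one adds $f(x)+f(y)$ to $A$.
For $A>0$ we write
\[
\widehat A(x,y):=\frac{A(x,y)}{\sqrt{A(x,x)A(y,y)}} .
\]

\begin{dfn}
The \emph{heat kernel metric} of $g$ at time $\tau>0$ is $\Phi_\tau(g):=2\tau\,\dd\log k^g_\tau$.
\end{dfn}

\begin{lem}\label{lem:Basic}
Let $(M,g)$ be closed.
\begin{enumerate}
\item[a)] $\Phi_\tau(g)$ is a Riemannian metric, and $\widehat k_\tau<1$ off the diagonal.
\item[b)] $\Phi_\tau$ commutes with diffeomorphisms, and $\Phi_\tau(g)=\tau\,\Phi_1(g/\tau)$.
\item[c)] $\Phi_\tau(g)=g-\frac\tau3\Ric(g)+\OO(\tau^2)$, uniformly on bounded families.
\end{enumerate}
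\end{lem}

\begin{proof}
Put $F_0(x):=k_{\tau/2}(x,\cdot)\in L^2(M)$ and $F:=F_0/|F_0|$.
Then $\langle F(x),F(y)\rangle=\widehat k_\tau(x,y)$, hence
\begin{equation}\label{eq:Embed}
\Phi_\tau(g)=2\tau\,\langle dF,dF\rangle .
\end{equation}
Since $e^{-\tau\Delta/2}$ is injective on distributions, $F_0(x)$ is linearly independent of $F_0(y)$ for $y\ne x$, and of $dF_0(\xi)$ for $0\ne\xi\in T_xM$.
This proves a), and b) is clear.
Finally c) follows from (\ref{eq:Asymp}), since $\dd\, d^2=-2g$ and $\dd\log a_0=-\frac16\Ric$.
\end{proof}

\section{The main theorems}

\textbf{General assumption.}
Let $M$ be closed and let $g$ be a smooth Riemannian metric on $M$.
By $g(t)$, $0\le t<\Tmax$, we denote the maximal solution of (\ref{eq:RF}), which is unique by \cite{Ha}.

\begin{thm}[Product formula]\label{thm:Product}
For every $T<\Tmax$ and every $l$,
\[
\max_{0\le n\le 6T/\tau}\big\|\Phi_\tau^{\,n}(g)-g(n\tau/6)\big\|_{C^l(M)}\;\xrightarrow{\tau\searrow0}\;0 .
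\]
\end{thm}

We now describe the lattice model.

\begin{dfn}
A \emph{bond energy} is a smooth symmetric function $S$ on $M\times M$ which vanishes on the diagonal, is positive elsewhere, and for which $g_S:=-\dd S$ is positive definite.
\end{dfn}

Near the diagonal we then have
\begin{equation}\label{eq:Quartic}
S=\tfrac12\,d_{g_S}^2+\OO(d_{g_S}^4),
\end{equation}
because a cubic term would change sign under $x\leftrightarrow y$.

\begin{exm}
Every smooth symmetric function which equals $\frac12d_g^2$ near the diagonal and is positive elsewhere is a bond energy with $g_S=g$.
So is $\frac12|x-y|^2$ if $(M,g)$ is isometrically embedded in a Euclidean space.
For the unit sphere the latter gives the classical Heisenberg model.
\end{exm}

\begin{dfn}
Let $b\ge2$ be an integer.
The \emph{diamond lattice} $\Gamma_0$ is a single edge between two poles.
The lattice $\Gamma_{n+1}$ consists of $b$ parallel strands between two poles, each strand being a chain of $b$ copies of $\Gamma_n$.
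The vertices at which consecutive copies of $\Gamma_n$ are joined have \emph{generation} $n$.
\end{dfn}

Fix $\beta>0$, a bond energy $S$, and measures $\nu_0,\nu_1,\ldots$ on $M$.
The \emph{partition function} is
\begin{equation}\label{eq:Z}
Z_n(x,y):=\int\exp\Big(-\beta\sum_{\{v,w\}}S(\varphi_v,\varphi_w)\Big)\prod_v\nu_{\mathrm{gen}(v)}(d\varphi_v).
\end{equation}
The sum runs over the edges of $\Gamma_n$, the product over the vertices other than the poles, and $\varphi$ maps the poles to $x$ and $y$.
The \emph{effective action} is
\[
S_n:=-\beta^{-1}\log\widehat Z_n ,\qquad S_0=S .
\]

It remains to choose the vertex measures.
For a bond energy $S$ put
\begin{equation}\label{eq:nu}
N_S(x):=\int_Me^{-\beta S(x,z)}\,d\vol_{g_S}(z),\qquad \nu_S:=N_S^{-1}\,\vol_{g_S}.
\end{equation}
If $S=\frac12d^2$ near the diagonal, then $N_S=(2\pi/\beta)^{m/2}\big(1-\frac{\scal}{6\beta}+\OO(\beta^{-2})\big)$.
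So in this case the factor $N_S^{-1}$ is the scalar curvature correction of \cite{BP}.
Since $Z_n$ involves only $\nu_0,\ldots,\nu_{n-1}$, we can define recursively
\begin{equation}\label{eq:Counter}
\nu_n(dx):=Z_n(x,x)^{-1}\,\nu_{S_n}(dx),
\end{equation}
as long as $S_n$ is a bond energy.
These are the only counterterms; the interaction $S$ along the edges is not tuned.

\begin{thm}\label{thm:Lattice}
Let $S$ be a bond energy with $g_S=g$.
For $\tau>0$ and $b\ge2$ put $\beta:=b/(2\tau)$ and use the vertex measures (\ref{eq:Counter}).
\begin{enumerate}
\item[a)] Fix $\tau$ and $n\ge1$.
For all large $b$ the functions $S_0,\ldots,S_n$ are bond energies.
As $b\to\infty$,
\[
S_n\to-2\tau\log\widehat k_\tau^{\,\Phi_\tau^{n-1}(g)}\quad\mbox{and}\quad g_{S_n}\to\Phi_\tau^{\,n}(g)\qquad\mbox{in }C^\infty .
\]
\item[b)] Let $0<t<\Tmax$ and $n:=\lfloor 6t/\tau\rfloor$. Then
\[
\lim_{\tau\searrow0}\ \lim_{b\to\infty}g_{S_n}=g(t),\qquad
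\lim_{\tau\searrow0}\ \lim_{b\to\infty}S_n=\tfrac12\,d_{g(t)}^2 .
\]
The first limit holds in $C^\infty(M)$, the second one uniformly on $M\times M$.
\end{enumerate}
\end{thm}

The two theorems are proved in the next two sections.

\begin{cor}
If a group acts transitively on $M$ by diffeomorphisms preserving $S$, then Theorem~\ref{thm:Lattice} holds without counterterms, i.~e., with $\nu_n=\vol_g$ for all $n$.
\end{cor}

\begin{proof}
By induction $Z_n$ and the measures (\ref{eq:Counter}) are invariant.
Hence each $\nu_n$ is a constant multiple of $\vol_g$, and the constants cancel in $\widehat Z_n$.
\end{proof}

\section{Proof of the product formula}

By Lemma~\ref{lem:Basic} b) we may rescale so that the time step is $1$.
We write $\Phi:=\Phi_1$.
The rescaled metrics are almost flat, and we have to control about $1/\tau$ iterations.

\subsection{First step: gain of a derivative}

\begin{lem}\label{lem:Gain}
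Let $\injrad(g)\ge1$, $\Phi(g)\ge\frac14g$, and $K_j(g)\le\Lambda$ for $j\le l$.
Then $K_j(\Phi(g))\le C(m,l,\Lambda)$ for $j\le l+1$.
\end{lem}

\begin{proof}
On balls of a definite radius there are harmonic coordinates in which $g$ and $g^{-1}$ are bounded in $C^{l+1,1/2}$, see \cite{HH}.
In these coordinates $\Delta=-g^{ij}\partial_i\partial_j$ has no first order terms.
Let $e\in L^2(M)$ be a unit vector and put $f:=\langle F_0,e\rangle=e^{-\Delta/2}e$.
By (\ref{eq:LiYau}) and the spectral theorem, $\|\Delta^if\|\le C_i$ for all $i$.
Interior elliptic estimates, applied repeatedly, bound $f$ in $C^{l+3,1/2}$ independently of $e$.
Hence $F_0$ is bounded in $C^{l+3}$ as a map into $L^2(M)$.
The same holds for $F$, since $|F_0(x)|^2=k_1(x,x)$ is bounded from below by (\ref{eq:LiYau}).

By (\ref{eq:Embed}), the map $\sqrt2F$ is an isometric immersion of $(M,\Phi(g))$.
The Christoffel symbols of $\Phi(g)$ and the second fundamental form are therefore bounded in $C^{l+1}$.
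By the Gauss equation, so is $\Rm(\Phi(g))$.
\end{proof}

\subsection{Second step: linearization at the Euclidean metric}

Put
\[
\Psi(\lambda):=\int_0^1e^{-r(1-r)\lambda}\,dr
\]
and consider the tensor fields
\[
T_1(g):=\Phi(g)-g,\qquad T_2(g):=\Rm(\Phi(g))-\Psi(\Delta_g)\Rm(g).
\]
They also make sense for metrics $\gamma$ on $\R^m$ close to the Euclidean metric $\delta$.
We write $\TT_i(\gamma):=T_i(\gamma)(0)$.
By Lemma~\ref{lem:Local}, these maps are holomorphic in $\gamma$ and depend only weakly on $\gamma$ far from the origin.
Clearly $\TT_1(\delta)=0$ and $\TT_2(\delta)=0$.

\begin{lem}\label{lem:Linear}
$D\TT_2(\delta)[h]=0$ for every smooth $h$ with compact support.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:Local} c) and Fourier inversion we may assume $h(z)=He^{i\zeta\cdot z}$, with a symmetric matrix $H$ and $\zeta\ne0$.
If $H=\zeta\otimes a+a\otimes\zeta$, then $h$ is a Lie derivative of $\delta$.
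The claim holds in this case because $T_2$ vanishes on all metrics isometric to $\delta$.
So we may assume $H\zeta=0$.

We conjugate the Laplace operator of $\delta+h$ with $\det(\delta+h)^{1/4}$.
This changes $\log k_1$ only by a term $f(x)+f(y)$.
The first variation of the conjugated operator is
\[
\partial_i\,h^{ij}\partial_j-\tfrac14\Delta(\tr\,h)=e^{i\zeta\cdot z}\big(H^{ij}\partial_i\partial_j-\tfrac14|\zeta|^2\,\tr H\big).
\]
The Euclidean heat kernel satisfies
\[
\int_{\R^m}k_r(x,z)\,e^{i\zeta\cdot z}\,k_{1-r}(z,y)\,dz=k_1(x,y)\,e^{i\zeta\cdot((1-r)x+ry)-r(1-r)|\zeta|^2}.
\]
In Duhamel's formula the derivatives $H^{ij}\partial_i\partial_j$ can be taken with respect to $y$.
Since $H\zeta=0$, they act only on the factor $k_1(x,y)$.
Hence the first variation of $\log k_1(x,y)$ is
\[
\int_0^1\Big(-\tfrac14H(x-y,x-y)+\big(\tfrac12+\tfrac14|\zeta|^2\big)\tr H\Big)\,e^{i\zeta\cdot((1-r)x+ry)-r(1-r)|\zeta|^2}\,dr .
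\]
Applying $2\,\dd$ we get, with a number $c$ depending on $\zeta$ and $H$,
\[
D\Phi(\delta)[h]=\Psi(|\zeta|^2)\,h+c\,\zeta\otimes\zeta\,e^{i\zeta\cdot z}.
\]
The last term is a Lie derivative of $\delta$, so its linearized curvature vanishes.
Thus the linearization of $\Rm(\Phi(\gamma))$ is $\Psi(|\zeta|^2)\,D\Rm(\delta)[h]$.
Since $\Rm(\delta)=0$, this is also the linearization of $\Psi(\Delta_\gamma)\Rm(\gamma)$.
\end{proof}

\subsection{Third step: the remainder}

For $0<\eps<1$ and $0\le\eta\le\eps^2$ put
\[
s_j:=\eps^{j+2}+\eta .
\]
This sequence is decreasing and satisfies
\begin{equation}\label{eq:Weights}
s_i\,s_j\le3\,\eps^2s_{i+j}\le3\,s_{i+j+2}.
\end{equation}

\begin{dfn}
A metric $g$ on a closed manifold is \emph{$(\eps,\eta)$-flat to order $p$} if $\injrad(g)\ge\eps^{-1/2}$ and $K_l(g)\le s_l$ for all $l\le p$.
\end{dfn}

Thus each derivative of the curvature gains a factor $\eps$ until the size $\eta$ is reached.

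\begin{lem}\label{lem:Remainder}
For every $j$ there are $p$, $\eps_0$ and $C$, depending only on $m$ and $j$, such that
\[
\|\nabla^jT_1(g)\|\le C\,s_j,\qquad\|\nabla^jT_2(g)\|\le C\,\eps^2s_j
\]
whenever $g$ is $(\eps,\eta)$-flat to order $p$ with $\eps\le\eps_0$.
\end{lem}

\begin{proof}
For an orthonormal frame $u$ let $\gamma^u$ be the metric in the normal coordinates $v\mapsto\exp(uv)$.
Put $\rho:=(\log\eps)^2$ and
\[
h^u(v):=\chi(v/\rho)\,(\gamma^u(v)-\delta),
\]
where $\chi$ is a smooth radial function supported in the unit ball and equal to $1$ on $B_{1/2}$.
Let $X_1,\ldots,X_m$ be the standard horizontal vector fields on the frame bundle.
Covariant derivatives of tensors are derivatives along the $X_i$.
We write $\OO^*(s)$ for a quantity bounded by $Cs(1+|v|)^C$ on $|v|\le\rho$.
Let $\mathcal D$ be a word of bounded length in the $X_i$ and the $\partial/\partial v_i$, containing $j$ of the $X_i$.
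We claim that
\begin{equation}\label{eq:Normal}
\mathcal D\,h^u(v)=\OO^*(s_j).
\end{equation}

Let $u(r)$, $0\le r\le1$, be the parallel frame along $r\mapsto\exp(ruv)$.
Differentiating $u(r)$ along $X_i$ or $\partial/\partial v_i$ gives a vector with horizontal part $Y(r)\in\R^m$ and vertical part $\omega(r)\in\mathfrak{so}(m)$.
The structure equations say
\begin{equation}\label{eq:Jacobi}
\omega(r)=\int_0^rR(v,Y)\,dr',\qquad Y(r)=Y^0(r)+\int_0^r\omega v\,dr' .
\end{equation}
Here $R$ is the curvature in the frame $u(r')$, and $Y^0(r)=e_i$ or $Y^0(r)=re_i$ respectively.
The corresponding derivative of $\nabla^a\Rm(u(r))$ has the form
\begin{equation}\label{eq:DiffRm}
\nabla^{a+1}\Rm*Y+\omega*\nabla^a\Rm ,
\end{equation}
where $*$ denotes contractions.
We show by induction on the length of $\mathcal D$ that
\[
\mathcal D\big(\nabla^a\Rm(u(r))\big)=\OO^*(s_{a+j}),\qquad
\mathcal D\omega=\OO^*(s_j),\qquad\mathcal D(Y-Y^0)=\OO^*(s_j),
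\]
as long as $a$ plus the length of $\mathcal D$ is at most $p$.
For the empty word the first estimate is our assumption.
Otherwise it follows from (\ref{eq:DiffRm}), (\ref{eq:Weights}) and the three estimates for shorter words.
Now apply $\mathcal D$ to (\ref{eq:Jacobi}).
The term containing $\mathcal D(Y-Y^0)$ on the right has a coefficient of size $\eps^2\rho^2$ and can be absorbed.
All other terms are $\OO^*(s_j)$.
This completes the induction.
Since $\gamma^u_{ii'}(v)=\langle Y_i(1),Y_{i'}(1)\rangle$ for the fields belonging to $\partial/\partial v_i$ and $\partial/\partial v_{i'}$, the claim (\ref{eq:Normal}) follows.

In particular, $h^u$ is small in the space $\BB$ of Lemma~\ref{lem:Local} if $\eps$ is small.
By the chain rule, a horizontal derivative of order $j\ge1$ of $u\mapsto\TT_i(\delta+h^u)$ is a sum of terms
\[
D^q\TT_i(\delta+h^u)[\mathcal D_1h^u,\ldots,\mathcal D_qh^u],
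\]
where the lengths of the $\mathcal D_1,\ldots,\mathcal D_q$ add up to $j$.
By Lemma~\ref{lem:Local} c), (\ref{eq:Normal}) and (\ref{eq:Weights}), such a term is $\OO(s_j)$ if $q=1$ and $\OO(\eps^2s_j)$ if $q\ge2$.
For $i=2$ and $q=1$ we use Lemma~\ref{lem:Linear} to write
\[
D\TT_2(\delta+h^u)[\mathcal D_1h^u]=\int_0^1D^2\TT_2(\delta+\theta h^u)[h^u,\mathcal D_1h^u]\,d\theta=\OO(\eps^2s_j).
\]
For $j=0$ Taylor's formula gives the corresponding bounds.
Hence the tensor fields $u\mapsto\TT_i(\delta+h^u)$ satisfy the asserted estimates.

By Lemma~\ref{lem:Local} b), they differ from $T_i(g)$ by $\OO(e^{-\rho/2})$.
In particular $\Phi(g)\ge\frac12g$.
For $p$ large the covariant derivatives of order $j+1$ of both tensor fields are bounded.
For $T_i(g)$ this follows from the proof of Lemma~\ref{lem:Gain} and from (\ref{eq:Commute}) below, which does not use the present lemma.
By (\ref{eq:Interpol}), the $j$-th derivative of the difference is $\OO(e^{-c\rho})$ with $c>0$.
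This is smaller than $\eps^{j+4}\le\eps^2s_j$ for small $\eps$.
\end{proof}

\subsection{Fourth step: one iteration}

\begin{lem}\label{lem:OneStep}
For every $j$ there are $p$, $\eps_0$ and $C$, depending only on $m$ and $j$, such that every metric $g$ which is $(\eps,\eta)$-flat to order $p$ with $\eps\le\eps_0$ satisfies
\begin{align}
\|\nabla^j(\Phi(g)-g)\|&\le C\,s_j,\label{eq:StepA}\\
K_j(\Phi(g))&\le K_j(g)+C\,\eps^2s_j,\label{eq:StepB}\\
K_{j+1}(\Phi(g))&\le C\,K_j(g)+C\,\eps^2s_j.\label{eq:StepC}
\end{align}
\end{lem}

\begin{proof}
Estimate (\ref{eq:StepA}) is part of Lemma~\ref{lem:Remainder}.
Put $R_r:=e^{-r\Delta}\Rm(g)$ for $0\le r\le1$.
Commuting derivatives gives
\[
(\partial_r+\Delta)\nabla^iR_r=E_r:=\sum_{a=0}^i\nabla^a\Rm*\nabla^{i-a}R_r .
\]
By Duhamel's formula, (\ref{eq:HSU}), (\ref{eq:Weights}) and induction on $i$ we get $\|\nabla^iR_r\|\le Cs_i$ and
\begin{equation}\label{eq:Commute}
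\nabla^iR_r=e^{-r\Delta}\nabla^i\Rm+\int_0^re^{-(r-r')\Delta}E_{r'}\,dr',\qquad\|E_r\|\le C\eps^2s_i .
\end{equation}
For $i=j$, the two estimates in (\ref{eq:HSU}) now yield
\[
\|\nabla^jR_r\|\le K_j(g)+C\eps^2s_j,\qquad\|\nabla^{j+1}R_r\|\le Cr^{-1/2}K_j(g)+C\eps^2s_j .
\]
We have $\Rm(\Phi(g))=\int_0^1R_{r(1-r)}\,dr+T_2(g)$, and $(r(1-r))^{-1/2}$ is integrable.
With Lemma~\ref{lem:Remainder} this proves (\ref{eq:StepB}) and (\ref{eq:StepC}), except that the derivatives and norms on the left are still those of $g$.

Replacing the connection of $g$ by that of $\Phi(g)$ in an $i$-th derivative adds terms which contain one factor $\nabla^a\Rm(\Phi(g))$ and at least one derivative of $T_1(g)$, with $i$ derivatives in total.
They are $\OO(\eps^2s_i)$ by (\ref{eq:Weights}).
Replacing the norm multiplies by $1+\OO(\eps^2)$.
Both changes are within the stated errors.
\end{proof}

\subsection{Fifth step: uniform curvature bounds}

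In order to restart the iteration later, we let the initial metric depend on $\tau$.

\begin{lem}\label{lem:Uniform}
There is a constant $c=c(m)>0$ with the following property.
Let $g^\tau\to g$ in $C^\infty$ as $\tau\searrow0$, and let $\Lambda>K_0(g)$.
Put $g_n:=\Phi_\tau^{\,n}(g^\tau)$.
Then for each $j$ there is a $C_j$ such that, for all small $\tau$ and all $n\le c/(2\Lambda\tau)$,
\[
\tfrac12g_0\le g_n\le2g_0,\qquad K_j(g_n)\le C_j,\qquad\|\nabla^j(g_{n+1}-g_n)\|\le C_j\,\tau .
\]
Here derivatives and norms are those of $g_n$.
\end{lem}

\begin{proof}
Put $G_n:=g_n/\tau=\Phi^n(G_0)$ and $\eps^2:=2\Lambda\tau$.
For small $\tau$ we have $K_0(G_0)\le\eps^2/2$ and $K_l(G_0)\le C_l\,\eps^{l+2}$.
Each estimate below involves finitely many derivatives and holds for $\tau$ small enough.

\emph{The curvature.}
The constant $c$ will be fixed shortly.
Let $n_*\le c\,\eps^{-2}$ be the largest integer such that
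\begin{equation}\label{eq:Boot}
\tfrac12G_0\le G_n\le2G_0\quad\mbox{and}\quad K_0(G_n)\le\eps^2\qquad\mbox{for all }n\le n_* .
\end{equation}
The metrics $g_n$ with $n\le n_*$ have bounded curvature and diameter, and their volume is bounded from below.
By Cheeger's lemma \cite{Ch}, $\injrad(G_n)\ge c'/\eps$ with $c'>0$ independent of $\tau$ and $n$.

Lemma~\ref{lem:Gain} and induction on $l$ show that $K_l(G_n)$ is bounded for each $l$, uniformly in $\tau$ and $n\le n_*$.
Interpolating with (\ref{eq:Boot}) by (\ref{eq:Interpol}) gives $K_l(G_n)\le\eps^{3/2}$.
So $G_n$ is $(\eps^{3/4},\eps^{3/2})$-flat to any fixed order, and (\ref{eq:StepC}) yields
\[
K_{l+1}(G_{n+1})\le C(m,l)\,K_l(G_n)+\eps^2 .
\]
Since $K_l(G_0)\le\eps^2$ for small $\tau$, another induction on $l$ gives
\begin{equation}\label{eq:Level0}
K_l(G_n)\le A_l\,\eps^2\qquad\mbox{for }n\le n_*,
\end{equation}
with $A_l\ge1$ depending only on $m$ and $l$.

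Let $p$ belong to $j=0$ in Lemma~\ref{lem:OneStep} and put $A:=\max_{l\le p}A_l$.
Then $G_n$ is $(\sqrt A\,\eps,A\eps^2)$-flat to order $p$.
By (\ref{eq:StepA}) and (\ref{eq:StepB}) there is a constant $C_*=C_*(m)$ with
\[
|G_{n+1}-G_n|_{G_n}\le C_*\eps^2,\qquad K_0(G_{n+1})\le K_0(G_n)+C_*\eps^4\qquad\mbox{for }n\le n_* .
\]
We choose $c:=1/(4C_*)$.
If $n_*+1\le c\,\eps^{-2}$, these estimates imply (\ref{eq:Boot}) for $n_*+1$.
Hence $n_*=\lfloor c\,\eps^{-2}\rfloor$.

\emph{Its derivatives.}
We show by induction on $J$ that
\begin{equation}\label{eq:LevelJ}
K_l(G_n)\le C_{l,J}\,\eps^{\min(l,J)+2}\qquad\mbox{for all }l\mbox{ and all }n\le n_* .
\end{equation}
The case $J=0$ is (\ref{eq:Level0}).
Let $J\ge1$ and assume (\ref{eq:LevelJ}) for $J-1$.
Then $G_n$ is $(\eps_1,\eps_1^{J+1})$-flat to any fixed order, where $\eps_1$ is a large constant multiple of $\eps$.
Thus (\ref{eq:StepC}) gives
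\[
K_{l+1}(G_{n+1})\le C\,K_l(G_n)+C\eps^{J+3}\qquad\mbox{for }l\ge J .
\]
Put $x_n:=\eps^{J+2}+\max_{i\le n}K_J(G_i)$.
Induction on $l$ shows
\begin{equation}\label{eq:Slave}
K_l(G_n)\le C_l\,x_n\qquad\mbox{for }l\ge J .
\end{equation}
Now let $p\ge J$ belong to $j=J$ in Lemma~\ref{lem:OneStep} and put $\eta:=\max_{J\le l\le p}K_l(G_n)$.
Then $\eta\le\eps_1^2$ and $\eta\le Cx_n$, and $G_n$ is $(\eps_1,\eta)$-flat to order $p$.
By (\ref{eq:StepB}),
\[
x_{n+1}\le(1+C\eps^2)\,x_n .
\]
Since $x_0\le C\eps^{J+2}$ and $n_*\le c\,\eps^{-2}$, we obtain $x_n\le C\eps^{J+2}$.
With (\ref{eq:Slave}) this proves (\ref{eq:LevelJ}).

Consequently $G_n$ is $(\eps_1,0)$-flat to any fixed order, again with $\eps_1$ a constant multiple of $\eps$.
By (\ref{eq:StepA}), $\|\nabla^j(G_{n+1}-G_n)\|\le C_j\,\eps^{j+2}$.
Scaling back concludes the proof.
\end{proof}

\subsection{Conclusion of proof}

We stay in the situation of Lemma~\ref{lem:Uniform} and put $t_*:=c/(12\Lambda)$.
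Let $\bar\nabla$ be the connection of $g$.
Suppose that $\bar\nabla^ig_n$ is uniformly bounded for $i<j$.
The difference of the connections of $g_n$ and $g$ has the form $g_n^{-1}*\bar\nabla g_n$, so Lemma~\ref{lem:Uniform} gives
\[
\|\bar\nabla^j(g_{n+1}-g_n)\|\le C\,\tau\,(1+\|\bar\nabla^jg_n\|).
\]
By Gronwall's inequality $\bar\nabla^jg_n$ is uniformly bounded as well.
Hence the $g_n$ form a bounded family, and $g_{n+1}-g_n=\OO(\tau)$ in every $C^j$-norm.

We place $g_n$ at time $n\tau/6$ and interpolate linearly.
By the Arzel\`a--Ascoli theorem, every sequence $\tau\searrow0$ has a subsequence along which these curves converge in $C^0([0,t_*],C^j)$ for all $j$.
By Lemma~\ref{lem:Basic} c),
\[
g_n=g_0-2\sum_{i<n}\frac\tau6\,\Ric(g_i)+\OO(\tau),
\]
so each limit solves (\ref{eq:RF}).
By uniqueness the whole family converges to $g(t)$ on $[0,t_*]$.

Finally, let $T<\Tmax$ and choose $\Lambda>\max_{t\le T}K_0(g(t))$.
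We apply what has just been shown with $g^\tau=g$.
If $t_*<T$, we apply it again with $g^\tau:=\Phi_\tau^{\lfloor6t_*/\tau\rfloor}(g)$, which converges to $g(t_*)$.
Finitely many repetitions cover $[0,T]$.
This proves Theorem~\ref{thm:Product}.
\hfill$\Box$

\begin{rem}
The existence of a solution of (\ref{eq:RF}) on $[0,t_*]$ was not assumed.
So the argument also constructs the Ricci flow, without any choice of gauge.
\end{rem}

\section{Proof of the lattice theorem}

\subsection{Approximation of the heat kernel}

Fix $\tau>0$ and let $\beta=b/(2\tau)$.
For a bond energy $S$ consider the integral over polygons with $b$ edges,
\[
I_S(x,y):=\int_{M^{b-1}}\exp\Big(-\beta\sum_{i=1}^bS(x_{i-1},x_i)\Big)\,\nu_S(dx_1)\cdots\nu_S(dx_{b-1}),
\]
where $x_0=x$ and $x_b=y$.
We need a version of the kernel approximations in \cite[Thm.~6.1]{BP} and \cite{Lu} which allows general bond energies and controls all derivatives.

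\begin{lem}\label{lem:Kernel}
Let $S^{(b)}$ be bond energies which converge in $C^\infty(M\times M)$ to a bond energy $S$ as $b\to\infty$.
Then $\widehat I_{S^{(b)}}\to\widehat k^{\,g_S}_\tau$ in $C^\infty(M\times M)$.
\end{lem}

\begin{proof}
Put $\hbar^2:=\tau/b=1/(2\beta)$.
Distances, volumes, kernels and Sobolev norms refer to the metrics $g_{S^{(b)}}$, which form a bounded family for large $b$.
Write $N:=N_{S^{(b)}}$.
Let $P$ be the Markov operator with kernel $N(x)^{-1}e^{-\beta S^{(b)}(x,y)}$, and let $Q:=e^{-\hbar^2\Delta}$.
By (\ref{eq:nu}),
\begin{equation}\label{eq:IP}
I_{S^{(b)}}(x,y)=N(x)\,P^b(x,y).
\end{equation}

We call a family of kernels \emph{regular} if it is $\OO(\hbar^\infty)$ in $C^\infty$ away from the diagonal and if, in local coordinates, it has the form
\[
\hbar^{-m}\,a_\hbar\big(x,(y-x)/\hbar\big).
\]
Here $a_\hbar(x,z)$ and all its derivatives are rapidly decreasing in $z$, uniformly in $x$ and $\hbar$.
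Commutators with vector fields preserve this class, and so does composition with $\hbar$ times a vector field.
By Schur's test and duality, an operator $R$ with regular kernel therefore satisfies
\begin{equation}\label{eq:Regular}
\|R\|_{H^s\to H^s}\le C_s,\qquad\|R\|_{H^s\to H^{s+1}}\le C_s/\hbar\qquad\mbox{for all }s\in\mathbb Z .
\end{equation}

Substitute $y=x+\hbar z$.
By (\ref{eq:Quartic}), $\beta(S^{(b)}-\frac12d^2)=\hbar^2\,\OO(|z|^4)$.
In (\ref{eq:Asymp}) at time $\hbar^2$ the sum equals $1+\hbar^2\,\OO(1+|z|^2)$.
Derivatives in $x$ and $z$ of both error terms are $\hbar^2$ times functions of polynomial growth in $z$.
Hence $(4\pi\hbar^2)^{-m/2}e^{-\beta S^{(b)}}-k_{\hbar^2}$ is $\hbar^2$ times a regular kernel.
Integration over $y$ gives
\begin{equation}\label{eq:N}
N=(4\pi\hbar^2)^{m/2}\big(1+\OO(\hbar^2)\big)\quad\mbox{in }C^\infty(M).
\end{equation}
Thus $P=Q+\hbar^2R$ with $R$ regular.

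By (\ref{eq:Regular}), the powers $P^j$ with $j\le b$ are uniformly bounded on each $H^s$.
We have
\[
P^j=Q^j+\hbar^2\sum_{i=0}^{j-1}Q^{\,i}R\,P^{j-1-i},\qquad\|Q^{\,i}\|_{H^s\to H^{s+1}}\le\frac{C}{\hbar\sqrt i}\quad(1\le i\le b).
\]
For $i=0$ we use the second estimate in (\ref{eq:Regular}).
This yields $\|P^j\|_{H^s\to H^{s+1}}\le C_s/(\hbar\sqrt j)$.
Splitting $P^b$ into $2s$ powers of about equal length, we see that $P^b:H^{-s}\to H^s$ is uniformly bounded for every $s\ge1$.
So the kernels $P^b(x,y)$ are bounded in $C^\infty(M\times M)$.

Since $R1=0$, we have $\|Rf\|\le C\hbar\,\|f\|_{C^1}$.
For smooth $f$ it follows that
\[
\|(P^b-Q^b)f\|\le\hbar^2\sum_{i=0}^{b-1}\|P^{\,i}R\,Q^{b-1-i}f\|=\OO(\hbar).
\]
Now $Q^b=e^{-\tau\Delta}$ converges to the heat operator of $g_S$.
Hence the kernels $P^b(x,y)$ converge to $k^{g_S}_\tau(x,y)$ as distributions and therefore in $C^\infty$.
The lemma follows from (\ref{eq:IP}) and (\ref{eq:N}).
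\end{proof}

\subsection{Conclusion of proof}

Suppose that $S_n$ is a bond energy.
Each copy of $\Gamma_n$ in $\Gamma_{n+1}$ contributes a factor
\[
Z_n(x,y)=Z_n(x,x)^{1/2}\,e^{-\beta S_n(x,y)}\,Z_n(y,y)^{1/2}
\]
to (\ref{eq:Z}).
At each vertex of generation $n$ the two diagonal factors cancel against the one in (\ref{eq:Counter}).
The $b$ strands are integrated independently, so
\[
Z_{n+1}(x,y)=\big(Z_n(x,x)\,Z_n(y,y)\big)^{b/2}\,I_{S_n}(x,y)^b .
\]
Since $b/\beta=2\tau$, this means
\begin{equation}\label{eq:RG}
S_{n+1}=-2\tau\log\widehat I_{S_n}.
\end{equation}

If $S_n$ converges as $b\to\infty$ to a bond energy with metric $g'$, then Lemma~\ref{lem:Kernel} and (\ref{eq:RG}) show that $S_{n+1}\to-2\tau\log\widehat k^{\,g'}_\tau$ in $C^\infty$.
By Lemma~\ref{lem:Basic} a), this limit is a bond energy, and its metric is $\Phi_\tau(g')$.
Among the smooth symmetric functions vanishing on the diagonal, the bond energies form a $C^2$-open set.
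Hence $S_{n+1}$ is a bond energy for large $b$.
Part a) of Theorem~\ref{thm:Lattice} follows by induction.

The first limit in b) now follows from Theorem~\ref{thm:Product}.
By the same theorem, the metrics $g':=\Phi_\tau^{\,n-1}(g)$ converge smoothly to $g(t)$.
So (\ref{eq:LiYau}) holds for them with uniform constants, for each $\theta$.
This implies $-2\tau\log\widehat k^{\,g'}_\tau\to\frac12d_{g(t)}^2$ uniformly on $M\times M$, which is the second limit.
\hfill$\Box$

\appendix

\section{A locality estimate}

We supply the facts about $\TT_1$ and $\TT_2$ used above.
Let $\BB$ be the Banach space of complex symmetric $2$-tensors on $\R^m$ whose derivatives up to order $k$ are bounded and continuous.

\begin{lem}\label{lem:Local}
If $k=k(m)$ is large, there is a ball $U\subset\BB$ about $\delta$ such that the following holds for $i=1,2$.
\begin{enumerate}
\item[a)] $\TT_i$ extends to a bounded holomorphic map on $U$.
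\item[b)] If $\gamma,\gamma'\in U$ agree on $B_R$, then $|\TT_i(\gamma)-\TT_i(\gamma')|\le Ce^{-R}$.
Now let $\gamma$ be real, let $R$ be large, and let $(B_R,\gamma)$ embed isometrically in a closed manifold $(M,g)$ with $K_0(g)\le1$.
Then $|\TT_i(\gamma)-T_i(g)|\le Ce^{-R}$ at the image of $0$.
\item[c)] Let $\gamma$ lie in the concentric ball of half the radius.
If $h_1,\ldots,h_q\in\BB$ satisfy $|\partial^\alpha h_j(v)|\le c_j(1+|v|)^L$ for $|\alpha|\le k$, then
\[
|D^q\TT_i(\gamma)[h_1,\ldots,h_q]|\le C(m,q,L)\,c_1\cdots c_q .
\]
\end{enumerate}
\end{lem}

\begin{proof}
a) For $\gamma$ near $\delta$ the operator $\partial_r+\Delta_\gamma$, on functions or on $4$-tensors, is a uniformly parabolic system.
Its coefficients depend holomorphically on $\gamma$.
Levi's method gives its fundamental solution as a series which converges uniformly in $\gamma$, see \cite[Ch.~9]{F}.
The terms are holomorphic in $\gamma$.
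For $k$ large the sum and its derivatives of order $j\le6$ in the two space variables are bounded by $Cr^{-(m+j)/2}e^{-c|x-y|^2/r}$ for $r\le1$.
At $\gamma=\delta$ we have $k_1(0,0)>0$ and $\Phi(\gamma)=\delta$.
After shrinking $U$ we can therefore take the logarithm of $k_1$ near $(0,0)$ and invert $\Phi(\gamma)$ near $0$.

b) We may assume that $R$ is large.
Denote the second metric by $\gamma'$ in both cases.
Let $\chi$ be a cut-off function with bounded derivatives, supported in $B_R$ and equal to $1$ on $B_{R-1}$.
For $y$ near $0$ the function
\[
w_r:=\chi\,k^\gamma_r(\cdot,y)-k^{\gamma'}_r(\cdot,y)
\]
has initial value $0$ and satisfies $(\partial_r+\Delta_{\gamma'})w_r=[\Delta_\gamma,\chi]\,k^\gamma_r(\cdot,y)$.
The right hand side is supported in $B_R\setminus B_{R-1}$.
By the Gaussian bounds it is $\OO(e^{-R})$, and so are its derivatives in $y$.
The heat semigroup of $\gamma'$ is bounded in the supremum norm, so the same estimates hold for $w_r$.
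Interior parabolic estimates extend them to the derivatives in $x$ near $0$.
This takes care of $\Phi$ and of its curvature.

For the term $\Psi(\Delta)\Rm$ we apply Duhamel's formula for $\Delta_\gamma$ to $\chi\,e^{-r\Delta_{\gamma'}}\Rm(\gamma')$.
The tensor $e^{-r\Delta_{\gamma'}}\Rm(\gamma')$ is bounded.
After an integration by parts, the commutator term is the integral over $B_R\setminus B_{R-1}$ of this tensor against the kernel of $e^{-r\Delta_\gamma}$ at $0$ and its first derivatives.
Thus it is $\OO(e^{-R})$, and so is the contribution of $(1-\chi)\Rm(\gamma)$.

c) Suppose first that $h_1$ vanishes on $B_R$.
By b), the holomorphic function
\[
(z_1,\ldots,z_q)\mapsto\TT_i\Big(\gamma+\sum_{j\ge1}z_jh_j\Big)-\TT_i\Big(\gamma+\sum_{j\ge2}z_jh_j\Big)
\]
is $\OO(e^{-R})$.
Cauchy's estimate gives
\[
|D^q\TT_i(\gamma)[h_1,\ldots,h_q]|\le Ce^{-R}\prod_j\|h_j\|_{\BB}.
\]
In general we decompose each $h_j$ by a partition of unity into pieces supported in the annuli $R_j-1\le|v|\le R_j+1$, with $R_j=0,1,2,\ldots$
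The assertion follows because the sum of $e^{-\max_jR_j}\prod_j(1+R_j)^L$ over all $R_1,\ldots,R_q$ is finite.
\end{proof}

\end{document}
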